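# Frugal colouring: the shattering constant and the Turán threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix an integer $\beta\ge2$ and put $r=\beta+1$. A proper colouring of a graph $G$ is *$\beta$-frugal* if no colour appears more than $\beta$ times in any neighbourhood. Let $\chi_\beta(G)$ be the least number of colours in such a colouring. Let $\chi_\beta(\Delta,H)$ be its maximum over graphs of maximum degree at most $\Delta$ with no subgraph $H$. All graphs and hypergraphs are finite, and logarithms are natural.

### Previous results

Hind, Molloy and Reed [10] proved $\chi_\beta(G)=O(\Delta^{1+1/\beta})$, an order attained by bipartite graphs. The main theorem of Chuet [5] is that
$$\chi_\beta(\Delta,H)=O\big(\Delta^{1+1/\beta}/(\log\Delta)^{1/\beta}\big)\tag{1}$$
for $H=K_{\beta,t}$ and $H=C_{2t}$. Lu, Ying and Song [13] extended (1) to connected bipartite graphs $H$ that become forests when at most $\beta-1$ vertices are deleted from one side. In both papers the constant is unspecified and depends on $H$.

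Chuet also gave graphs of large girth attaining the order in (1), with constant $\frac1{100}(4^{\beta+5}(\beta+1)!)^{-1/\beta}$. He showed that $\chi_\beta(\Delta,K_{s,s})=\Theta(\Delta^{1+1/\beta})$ for $s=4^{\beta+1}$, and remarked that $s=2\cdot4^\beta$ suffices. He asked whether the same holds for $K_{\beta+1,t}$, and which $H$ satisfy $\chi_\beta(\Delta,H)=o(\Delta^{1+1/\beta})$.

### New results

We prove (1) for a larger class of graphs, with an explicit and nearly optimal constant that does not depend on $H$. Put
$$\Lambda=\left(\frac{\beta}{(\beta+1)!}\cdot\frac{\Delta^{\beta+1}}{\log\Delta}\right)^{1/\beta}.$$

**Theorem 1.** *Let $H$ be a fixed bipartite graph such that*

- *(a) all vertices on one side have degree at most $\beta$, or*
- *(b) deleting at most $\beta-1$ vertices from one side leaves a forest.*

*Then $\chi_\beta(\Delta,H)\le(1+o(1))\Lambda$. On the other hand, every fixed graph $H$ containing a cycle satisfies $\chi_\beta(\Delta,H)\ge((\beta+1)^{-1/\beta}-o(1))\Lambda$.*

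Class (b) contains all the cases in [5, 13]. Class (a) adds, for example, the 1-subdivision of every graph. The ratio $(\beta+1)^{1/\beta}$ between the bounds is at most $\sqrt3$ and tends to $1$ as $\beta\to\infty$.

These graphs $H$ all have Turán number $\mathrm{ex}(n,H)=O(n^{2-1/\beta})$. Our second theorem gives a saving up to the exponent $2-1/(\beta+1)$, with no structural assumption on $H$.

**Theorem 2.** *There are constants $C,f_0$, depending only on $\beta$, with the following property. Let $K=\Delta^{1+1/\beta}$ and $f_0\le f\le\Delta$. If $G$ has maximum degree at most $\Delta$, and every set of at most $K$ vertices spans at most $K\Delta/f$ edges, then*
$$\chi_\beta(G)\le K\,\frac{(\log\log f)^C}{(\log f)^{1/\beta}}.$$

Since $K\Delta=K^{2-1/(\beta+1)}$, it follows that
$$\mathrm{ex}(n,H)=o\big(n^{2-1/(\beta+1)}\big)\quad\Longrightarrow\quad\chi_\beta(\Delta,H)=o\big(\Delta^{1+1/\beta}\big).\tag{2}$$
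A power saving in the hypothesis gives (1) up to a power of $\log\log\Delta$. By Sudakov and Tomon [14], the hypothesis of (2) holds for every $K_{\beta+1,\beta+1}$-free bipartite $H$ whose degrees on one side are at most $\beta+1$.

**Theorem 3.** *There is $t=t(\beta)$ such that $\chi_\beta(\Delta,K_{2^{\beta-1}+1,\,t})=\Theta(\Delta^{1+1/\beta})$. The same holds for $K_{s,s}$ with $s=1+\max\{2^\beta,(\beta+1)(\beta+2)\}$.*

For $\beta=2$ the first graph is $K_{3,t}$, whose Turán number is $O(n^{5/3})$. So for $\beta=2$ this answers Chuet's question about $K_{\beta+1,t}$, and shows that the $o$ in the hypothesis of (2) cannot be replaced by $O$. We do not obtain a full characterisation. For example, for $\beta\ge3$ and large $t$, the graphs $K_{s,t}$ with $\beta<s\le2^{\beta-1}$ remain undecided.

Our method also applies to *linear* hypergraphs, in which two edges share at most one vertex.

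**Theorem 4.** *For fixed $r\ge3$, every linear $r$-uniform hypergraph of maximum degree at most $D$ has chromatic number at most $(1+o(1))\big((r-1)D/\log D\big)^{1/(r-1)}$.*

Dhawan, Methuku and Vo [7] proved this bound, known as the shattering threshold, for girth at least five. They conjectured it for linear hypergraphs, for which they lost a factor $((4r-5)/(r-2))^{1/(r-1)}$. Theorem 4 proves their conjecture. It includes Molloy's conjecture for 3-uniform hypergraphs of girth at least four, as stated in [7].

**Notation.** In a graph, $N(S)$ is the set of *common* neighbours of $S$, and $d_Y(x)=|N(x)\cap Y|$. We write $S+v$ for $S\cup\{v\}$. The *link* of $v$ in a hypergraph is $\{e\setminus\{v\}:e\ni v\}$. Let $\mathcal F(G)$ be the hypergraph of $r$-sets that have a common neighbour in $G$. Then $\chi_\beta(G)=\chi(\mathcal F(G)\cup G)$.

## 2. A random independent set

A *$(\rho,\varepsilon)$-sample* of a hypergraph is a random independent set $I$ such that
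$$\Pr(v\in I)\ge(1-\varepsilon)\rho\ \text{ for all }v,\qquad\Pr(S\subseteq I)\le2\rho^{|S|}\ \text{ for }|S|\le r.$$
It is *$Q$-local* if it is generated by independent random variables so that each event $v\in I$ uses at most $Q$ variables, and each variable is used by at most $Q$ of these events.

**Deletion.** Suppose we add edges of size at most $r$, each *owned* by one of its vertices. Suppose that $\sum\rho^{|e|-1}\le\varepsilon'$ over the edges owned by any one vertex. Delete from $I$ the owner of each new edge contained in $I$. The result is a $(\rho,\varepsilon+2\varepsilon')$-sample of the enlarged hypergraph.

Given a hypergraph $\mathcal H$ and $\rho>0$, define
$$w(S)=\sum_{e\supseteq S}\rho^{|e\setminus S|},\qquad\Psi(v,v')=\sum_{\substack{S\ne\emptyset\\ v,v'\notin S}}\rho^{|S|}\,w(S+v)\,w(S+v').$$
Note that $\Psi$ is a Gram matrix.

**Lemma 5.** *Fix an integer $1\le\ell<r$ and $0<\delta\le1$. Let $\lambda$ be sufficiently large, $\eta=(\log\lambda)^{-2r-5}$ and $0<\rho\le e^{-(1+\delta)\lambda}$. Let $\mathcal H$ have edge sizes in $[\ell+1,r]$, with no edge containing another. Suppose that*

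- *(i) $\sum_{e\ni v}(|e|-1)\rho^{|e|-1}\le\ell\lambda$ for every $v$;*
- *(ii) $w(S)\le\eta$ whenever $|S|\ge2$ and $S$ is not an edge;*
- *(iii) every $v$ has at most $e^{-(1+\delta)\lambda}/\rho$ twins, where a twin is a vertex $v'\ne v$ with $\Psi(v,v')>e^{-\delta\lambda}$.*

*Then $\mathcal H$ has a $(\rho,O(1/\lambda))$-sample that is $(2+\Delta(\mathcal H))^{O(\lambda^2)}$-local.*

The proof is a nibble with the usual equalising coin flips. Condition (iii) plays the role of the codegree conditions in [1, 4]. We bound the joint distribution of the whole process by a product measure on small sets. Tail estimates then come from moments, as in [11], and from counting disjoint configurations, as in [8].

*Proof.* The hypotheses give $w(v)\le\lambda$, and $w(S)\le1$ for $|S|\ge2$. Counting the contribution of each edge gives
$$\sum_{S\not\ni v}\rho^{|S|}w(S+v)\le2^r\lambda,\qquad\sum_{v'\notin S}\rho\,w(S+v')\le r\,w(S).\tag{3}$$
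Consequently
$$\Psi(v,v)\le2^r\lambda,\qquad\sum_{v'}\rho\,\Psi(v,v')\le r2^r\lambda^2.\tag{4}$$

**Parameters.** Let $T=\lceil\lambda^2\rceil$, $h=\lceil\log^2\lambda\rceil$, $m=rh$, $\zeta=\delta/20$ and $R_0=e^{(1+\delta/2)\lambda}$. With $0^0=1$, define for $0\le t<T$
$$\pi_t=\frac1{TR_t},\qquad\mu_t=\ell\lambda R_t(t/T)^{\ell-1},\qquad d_t=(1+\zeta)(\mu_t+\zeta\lambda R_t),\qquad R_{t+1}=R_t(1-\pi_t)^{d_t}.$$
We have $\sum_t\pi_td_t\le(1+\zeta)^2\lambda$ and $(1+\zeta)^3\le1+\delta/4$. Also $1-\pi\ge e^{-(1+\zeta)\pi}$ for small $\pi$. Induction therefore gives $R_t\ge e^{\delta\lambda/4}$ for all $t\le T$. Put
$$p_t=\rho R_t\le1,\qquad c_t=\frac{R_t}{2m^2},\qquad b_t=rm^r\eta R_t.$$
Then $\eta R_t\ge1$. Since $m^{r+2}\eta\to0$, we have $b_t=o(c_t)$.

**The process.** We maintain disjoint sets $U_t$ and $J_t$. Initially $J_0=\emptyset$, and $U_0$ contains each vertex independently with probability $p_0$.

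A *flag at $v$* is a pair $(e,u)$, where $e$ is an edge containing both $v$ and $u\ne v$. It is *live* at time $t$ if $u\in U_t$ and $e\setminus\{u,v\}\subseteq J_t$. Let $X_v$ count the live flags at $v$. For $z\ne v$, let $X_{v,z}$ count those with $z\in e$. Let $N_t(v)$ consist of $v$ and all $u$ for which some flag $(e,u)$ at $v$ is live.

A vertex $v\in U_t$ is *regular* if $|N_t(v)|\le d_t$ and $X_{v,z}\le2b_t$ for all $z\ne v$. It is *good* if it is regular and $|N_t(v)\cap N_t(v')|\le c_t$ for every other regular vertex $v'$.

In round $t$, put each vertex of $U_t$ into $A_t$ independently with probability $\pi_t$, and set $J_{t+1}=J_t\cup A_t$. A vertex $v\in U_t$ enters $U_{t+1}$ if it is good, $N_t(v)\cap A_t=\emptyset$, and an independent coin of success probability $(1-\pi_t)^{d_t-|N_t(v)|}$ succeeds. Thus a good vertex survives with probability exactly $p_{t+1}/p_t$.

**A product bound.** For disjoint sets $S_0,\dots,S_{t-1},B$ of total size at most $m$, we claim that
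$$\Pr\big(S_i\subseteq A_i\text{ for all }i<t,\ B\subseteq U_t\big)\le e^{t/(2T)}(\rho/T)^{\sum_i|S_i|}\,p_t^{|B|}.\tag{5}$$
This is clear for $t=0$. For the induction step, condition on a history with $S_t\cup B\subseteq U_t$. The event $\{S_t\subseteq A_t,\ B\subseteq U_{t+1}\}$ is impossible unless all vertices of $B$ are good and $S_t$ avoids $\bigcup_{v\in B}N_t(v)$. In that case the union has size at least $\sum_{v\in B}|N_t(v)|-m^2c_t/2$. So the event has probability at most
$$\pi_t^{|S_t|}(1-\pi_t)^{|B|d_t-m^2c_t/2}\le e^{1/(2T)}\,\pi_t^{|S_t|}(p_{t+1}/p_t)^{|B|}.$$
Apply (5) at time $t$ with $S_t\cup B$ in place of $B$, and use $\pi_tp_t=\rho/T$. This proves the claim.

Give the requirement $z\in J_t$ the *cost* $\rho t/T$, and the requirement $z\in U_t$ the cost $p_t$. Summing (5) over rounds gives the following statement.

> $(*)$ Requirements on at most $m$ distinct vertices hold simultaneously with probability at most twice the product of their costs.

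**Irregular vertices are rare.** Expand $\mathbb E[1_{v\in U_t}X_v^h]$ as a sum over sequences of $h$ flags. A sequence with contradictory requirements contributes zero. For the others use $(*)$, charging each vertex other than $v$ to the first flag containing it.

Suppose $v$ and the earlier flags cover a set $W$, so $|W|\le m$. Classify the next flag $(e,u)$ by $S=e\cap W$.

- If $S=\{v\}$, the total charge of these flags is at most $\sum_{e\ni v}(|e|-1)p_t(\rho t/T)^{|e|-2}\le\mu_t$, by (i).
- For each non-edge $S$ with $|S|\ge2$, the total charge is at most $rR_tw(S)\le r\eta R_t$.
- For each edge $S$ we must have $e=S$, so the total charge is at most $r\le r\eta R_t$.

There are at most $m^r$ choices of $S$, so the last two cases contribute at most $b_t$ in all. In the expansion of $X_{v,z}^h$, every flag after the first has $|S|\ge2$. Hence
$$\mathbb E[1_{v\in U_t}X_v^h]\le2p_t(\mu_t+b_t)^h,\qquad\sum_{z\ne v}\mathbb E[1_{v\in U_t}X_{v,z}^h]\le2p_t\,r\mu_tb_t^{h-1}.$$
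We have $|N_t(v)|\le X_v+1$, $d_t-1\ge(1+\zeta)(\mu_t+b_t)$ and $\mu_t/b_t\le\lambda/\eta$. Markov's inequality gives
$$\Pr(v\in U_t,\ v\text{ not regular})\le2p_t\big((1+\zeta)^{-h}+r\lambda\eta^{-1}2^{-h}\big)=o(p_t\lambda^{-3}).\tag{6}$$

**Large overlaps are rare.** Fix $v'\ne v$. A *double flag* consists of a flag $(e,u)$ at $v$ and a flag $(e',u)$ at $v'$, with $v'\notin e$ and $v\notin e'$. Its *support* is $(e\cup e')\setminus\{v,v'\}$. Grouping by $S=e\cap e'$ shows that the total cost of all double flags is at most $rR_t\Psi(v,v')$.

Suppose $v,v'$ are regular and $|N_t(v)\cap N_t(v')|>c_t$. Choose one live double flag for each $u\ne v,v'$ in this intersection. By regularity, each vertex lies in at most $4b_t$ of the chosen supports. So each support meets at most $8rb_t=o(c_t)$ of them.

Let $\kappa=1+\lceil2/\delta\rceil$. Choosing greedily, we find at least $(c_t/2)^\kappa$ ordered $\kappa$-tuples of live double flags with disjoint supports. By $(*)$ and Markov's inequality, our supposition has probability at most
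$$2p_t^2\big(4rm^2\Psi(v,v')\big)^\kappa.$$
By (4) and $R_t\le e^{3\lambda/2}$, the sum of this over non-twins $v'$ is at most
$$2p_tR_t(4rm^2)^\kappa e^{-2\lambda}\,r2^r\lambda^2=o(p_t\lambda^{-3}).$$
By $(*)$ and (iii), the probability that $U_t$ contains both $v$ and a twin of $v$ is at most $2p_te^{-\delta\lambda/2}$. Together with (6), this gives
$$\Pr(v\in U_t,\ v\text{ not good})\le p_t\lambda^{-3}.$$

**The output.** Induction now gives $\Pr(v\in U_t)\ge(1-t\lambda^{-3})p_t$. Therefore
$$\Pr(v\in J_T)=\sum_t\pi_t\Pr(v\in U_t)\ge(1-O(1/\lambda))\rho.$$
If an edge $e$ lies in $J_T$, then two of its vertices were chosen in the same round. Otherwise let $v$ be its last vertex and $u\in A_t$ its second last. Then $u\in N_t(v)$, so $v\notin U_{t+1}$, a contradiction. Thus (5) gives $\Pr(e\subseteq J_T)\le r^2\rho^{|e|}/T$.

Obtain $I$ by deleting from $J_T$ all vertices of edges contained in $J_T$. A given vertex is deleted with probability at most $r^2\rho\lambda/T=O(\rho/\lambda)$. The upper bounds required of a sample follow from $(*)$.

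Finally, every random choice is attached to a vertex, and each round looks only to distance three in $\mathcal H$. So the event $v\in I$ depends only on choices within distance $3T+1$ of $v$. This gives the locality. ∎

## 3. From samples to colourings

**Lemma 6.** *Fix $c>0$ and $0<\varepsilon\le1/10$. Let $L$ be sufficiently large and $K\ge e^L$. Let $\mathcal F$ be $r$-uniform with maximum degree at most $K^\beta$, and let $G$ be a graph on the same vertices with maximum degree at most $K^{1-c}$. Call a sample local if it is $\exp(\log^4K)$-local.*

- *(a) If $\mathcal F$ has a local $(L/K,\varepsilon)$-sample, then $\chi(\mathcal F\cup G)\le3K(\log L)/L$.*
- *(b) Suppose that for each $k\in[K/L^2,K]$, every subhypergraph of $\mathcal F$ of maximum degree at most $k^\beta$ has a local $(L/k,\varepsilon)$-sample. Then $\chi(\mathcal F\cup G)\le(1+O(\varepsilon))K/L$.*

*Proof.* Form $G'$ by adding to $G$ every pair that lies in more than $K^{\beta-3/4}$ edges of $\mathcal F$. Form $\mathcal F'$ by deleting the edges that contain such a pair. Then $\Delta(G')\le K^{1-c}+\beta K^{3/4}$, and it suffices to colour $\mathcal F'\cup G'$.

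**One batch.** Suppose $\mathcal F'[U]$ has maximum degree at most $k^\beta\le K^\beta$ and has a local $(\rho,\varepsilon)$-sample with $\rho\le L^3/K$. Let $s\le K$ be a positive integer. We claim that one can remove from $U$ a union of $s$ independent sets of $\mathcal F'\cup G'$ so that the remaining maximum degree in $\mathcal F'$ is at most
$$k^\beta e^{-(1-3\varepsilon)\beta\rho s}+K^{\beta-1/10}.\tag{7}$$

Since $\rho\Delta(G')=o(1)$, deletion gives a $(\rho,2\varepsilon)$-sample of $(\mathcal F'\cup G')[U]$. Take independent copies $I_1,\dots,I_s$. Fix $v\in U$, with link $\mathcal L$ in $\mathcal F'[U]$. Let $Z_i$ count the members of $\mathcal L$ that meet $I_i$. Let $\mathcal L_i$ be the family of these members if $Z_i\le M:=K^{\beta-2/3}$, and let it be empty otherwise.

For $u\ne v$, Markov's inequality gives
$$\Pr(u\in I_i,\ Z_i>M)\le\frac{2\rho K^{\beta-3/4}+2\rho^2\beta K^\beta}{M}=o(\rho).$$
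By inclusion–exclusion, each member of $\mathcal L$ lies in $\mathcal L_i$ with probability at least
$$\beta(1-2\varepsilon)\rho-\beta^2\rho^2-o(\rho)\ge(1-3\varepsilon)\beta\rho.$$
So the mean of $|\mathcal L\setminus\bigcup_i\mathcal L_i|$ is at most the first term of (7). Changing one $I_i$ changes this variable by at most $M$. By McDiarmid's inequality, it exceeds (7) with probability at most $\exp(-2K^{2/15})$.

Each such bad event shares variables with at most $\exp(O(\log^4K))$ others. The Lovász Local Lemma proves the claim.

**Finishing.** A standard application of the Local Lemma colours a hypergraph with $O(k+d)$ colours when each vertex lies in at most $k^\beta$ edges of size $r$, at most $d$ edges of size two, and no others (see [5, §1.3]).

For (a), use one batch with $s=\lceil2K(\log L)/L\rceil$. Then (7) is at most $(K/L)^\beta$, so $O(K/L)$ further colours suffice.

For (b), start with $k=K$ and use batches with $\rho=L/k$ and $s=\lceil\varepsilon k/L\rceil$. By (7), each batch allows us to replace $k$ by $ke^{-\varepsilon(1-4\varepsilon)}$. Stop when $k<K/L^2$. The total number of colours is at most
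$$\frac{\varepsilon}{1-e^{-\varepsilon(1-4\varepsilon)}}\cdot\frac KL+O\Big(\frac{\log L}{\varepsilon}+\frac K{L^2}\Big)=(1+O(\varepsilon))\frac KL.\qquad∎$$

**Proposition 7.** *Fix $c>0$ and $0<\xi\le\varepsilon\le1/10$, and let $K$ be sufficiently large. Let $\mathcal F$ be $r$-uniform with maximum degree at most $K^\beta$, and let $G$ be a graph on the same vertices with maximum degree at most $K^{1-c}$. Suppose $\mathcal F_0\subseteq\mathcal F$ satisfies the following.*

- *(P1) For $2\le j\le\beta$, each $j$-set lies in at most $K^{r-j-\xi}$ edges of $\mathcal F_0$.*
- *(P2) For each $v$, at most $K^\varepsilon$ other vertices $v'$ have $\Gamma(v,v')>K^{\beta-\xi}$, where $\Gamma(v,v')$ counts the common members of their links in $\mathcal F_0$.*
- *(P3) The edges of $\mathcal F\setminus\mathcal F_0$ can be given owners so that each vertex owns at most $K^{\beta-\xi}$ of them.*

*Then $\chi(\mathcal F\cup G)\le(1+O(\varepsilon))K/(\log K)^{1/\beta}$.*

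*Proof.* Put $\lambda=(1-3\varepsilon)\log K$ and $L=\lambda^{1/\beta}$. We verify the hypothesis of Lemma 6(b). Take a subhypergraph of maximum degree at most $k^\beta$, and let $\mathcal H$ consist of its edges in $\mathcal F_0$. We apply Lemma 5 with $\rho=L/k=K^{-1+o(1)}$, $\ell=\beta$ and $\delta=\xi/2$.

Condition (i) holds because $k^\beta\rho^\beta=\lambda$. By (P1), every non-edge $S$ with $|S|\ge2$ has $w(S)\le K^{-\xi+o(1)}$, which gives (ii). Separating the terms with $|S|=\beta$ in $\Psi$ and using (3), we get
$$\Psi(v,v')\le K^{-\xi+o(1)}+\rho^\beta\,\Gamma(v,v').$$
Since $e^{-\delta\lambda}\ge K^{-\xi/2}$, (P2) shows that each vertex has at most $K^\varepsilon$ twins. Also $e^{-(1+\delta)\lambda}/\rho\ge K^{2\varepsilon}$. This gives (iii) and the required bound on $\rho$.

So $\mathcal H$ has an $\exp(O(\log^3K))$-local $(\rho,o(1))$-sample. By (P3), deletion handles the edges outside $\mathcal F_0$ with additional error $o(1)$. It multiplies the locality parameter by $K^{O(1)}$. Lemma 6(b) now applies. ∎

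**Proof of Theorem 4.** Take $K=D^{1/\beta}$, $\mathcal F_0=\mathcal F$, $\xi=\varepsilon$, and $G$ edgeless. Linearity gives (P1). Since $\beta\ge2$, it also gives $\Gamma(v,v')=0$ for $v\ne v'$. Apply Proposition 7 and let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

We use $H$ only through the following Kővári–Sós–Turán-type estimate. Case (a) follows the idea behind Füredi's theorem [9], and case (b) is a form of a lemma in [13].

**Lemma 8.** *If $H$ satisfies (a) or (b) of Theorem 1, there is $C\ge1$ with the following property. For every $H$-free graph $G$, every $Y\subseteq V(G)$ and every $d\ge C$, at most $(C|Y|/d)^\beta$ vertices $x$ have $d_Y(x)\ge d$.*

*Proof.* Let $t=\max\{|V(H)|,\beta\}$. We may assume that $d\ge4t$ is an integer. Let $X$ be the set of vertices in question, and fix a $d$-set $D_x\subseteq N(x)\cap Y$ for each $x\in X$.

In case (a), every $t$-set contains a $\beta$-set with fewer than $t$ common neighbours. Otherwise we could place the unrestricted side of $H$ in the $t$-set and embed the other side greedily. By averaging, each $D_x$ contains at least $\binom d\beta/\binom t\beta\ge(d/t)^\beta$ such $\beta$-sets. Hence $|X|(d/t)^\beta\le t|Y|^\beta$.

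In case (b), take a $(\beta-1)$-set $S\subseteq Y$ and let $X_S=\{x\in X:S\subseteq D_x\}$. Form a bipartite graph between $X_S$ and a copy of $Y\setminus S$ by joining $x$ to $D_x\setminus S$. It has no subgraph of minimum degree at least $t$. Otherwise we could greedily embed the forest on distinct vertices of $G$, with its untouched side in $X_S$, and complete $H$ using $S$. Thus
$$(d-\beta+1)|X_S|\le t(|X_S|+|Y|),$$
so $|X_S|\le2t|Y|/d$. Summing over $S$ gives $|X|\binom d{\beta-1}\le2t|Y|^\beta/d$. ∎

### The upper bound

Let $G$ be $H$-free with maximum degree at most $\Delta$. Put $K=(\Delta^r/\beta!)^{1/\beta}$. Then $\mathcal F=\mathcal F(G)$ has maximum degree at most $K^\beta$, and
$$\Delta=O(K^{1-1/r}),\qquad K/(\log K)^{1/\beta}=(1+o(1))\Lambda.$$
Fix a small $\varepsilon>0$, and put $\alpha=\varepsilon/(4\beta^2)$ and $\xi=\alpha/2$. Note that $K^\xi\le\Delta^{3\alpha/4}$. It suffices to verify (P1)–(P3).

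Summing Lemma 8 over dyadic ranges gives
$$\sum_{x:\,d_Y(x)\ge C}d_Y(x)^\beta=O(|Y|^\beta\log\Delta).$$
Apply this repeatedly with $Y=N(S)$, noting that $|N(S+x)|=d_Y(x)\le|N(S)|$. For every $v$ and every $j\le\beta$ we obtain
$$\sum_{\substack{S\ni v,\ |S|=j\\ |N(S)|\ge C}}|N(S)|^\beta\le\Delta^{\beta+o(1)}.\tag{8}$$
For $2\le j\le\beta$, call a $j$-set $S$ *crowded* if $|N(S)|>\Delta^{\alpha+(\beta-j)/(\beta-1)}$. Let $\mathcal F_0$ consist of the edges with no crowded subset. Any $j$-set $S$ lies in at most $|N(S)|\Delta^{r-j}$ edges of $\mathcal F$.

**(P1).** We have
$$\alpha+\frac{\beta-j}{\beta-1}-\frac{r-j}\beta=\alpha-\frac{j-1}{\beta(\beta-1)}\le-\alpha.$$
So a $j$-set that is not crowded lies in $O(K^{r-j}\Delta^{-\alpha})$ edges. Crowded sets lie in no edge of $\mathcal F_0$.

**(P2).** Fix $v$. Let $a(y)$ count the members of its link in $\mathcal F_0$ that lie inside $N(y)$. Then $a(y)\le\Delta^\beta$. Each member has at most $\Delta^\alpha$ common neighbours, so $\sum_ya(y)\le\Delta^{r+\alpha}$. Hence $Y=\{y:a(y)\ge\Delta^{\beta-\alpha}\}$ has size at most $\Delta^{1+2\alpha}$. Moreover,
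$$\Gamma(v,v')\le\sum_{y\in N(v')}a(y)\le\Delta^{r-\alpha}+d_Y(v')\Delta^\beta.$$
If $\Gamma(v,v')>K^{\beta-\xi}\ge2\Delta^{r-\alpha}$, then $d_Y(v')\ge\Delta^{1-\alpha}$. By Lemma 8, there are at most $(C\Delta^{3\alpha})^\beta\le K^\varepsilon$ such vertices $v'$.

**(P3).** Give each edge outside $\mathcal F_0$ an owner in one of its crowded subsets. By (8), the number of edges owned by one vertex is at most
$$\sum_{j=2}^\beta\Delta^{\beta+o(1)}\cdot\Delta^{-(\beta-1)\alpha-(\beta-j)}\cdot\Delta^{r-j}\le\Delta^{r-\alpha+o(1)}\le K^{\beta-\xi}.$$

Proposition 7, with $\varepsilon\to0$, gives the upper bound.

### The lower bound

Fix a small $\varepsilon>0$ and a large $\Delta$. Put $d=(1-\varepsilon)\Delta$ and $k=(1-\varepsilon)^2r^{-1/\beta}\Lambda$. Let $\sigma$ be the probability that a Poisson variable of mean $d/k$ is at least $r$. As $\Delta\to\infty$, we have $\sigma\sim(d/k)^r/r!$, so
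$$k\sigma\sim(1-\varepsilon)^{1-\beta}\,\frac r\beta\log\Delta,\qquad\log(ek)\sim\frac r\beta\log\Delta.$$
Thus $k\sigma>\log(ek)$.

Keep $\Delta$ fixed and let $n\to\infty$. Take a random bipartite graph with parts $X,Y$ of size $n$ and edge probability $d/n$. The expected number of $\lceil n/k\rceil$-subsets of $X$ in which no $r$ vertices have a common neighbour is at most
$$\exp\big(n\,(k^{-1}\log(ek)-\sigma+o(1))\big)\to0.$$

Delete each vertex of $X$ that has degree above $\Delta$, has a neighbour of degree above $\Delta$, or lies on a cycle of length at most $|V(H)|$. By Chernoff's bound, the expected number deleted is at most $n\Delta e^{-\Omega(\varepsilon^2\Delta)}+O_{\Delta,H}(1)\le\varepsilon n/2$.

So some outcome has no subset as above and loses at most $\varepsilon n$ vertices. The remaining graph is $H$-free and has maximum degree at most $\Delta$. No vertex of $Y$ was deleted, so each colour class of a $\beta$-frugal colouring contains at most $n/k$ vertices of $X$. At least $(1-\varepsilon)k$ colours are needed. ∎

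## 5. Proof of Theorem 2

Put $\lambda=\frac18\log f$, let $\eta$ be as in Lemma 5, and set
$$\gamma=\eta/r,\qquad A=r\gamma^{-r},\qquad L=\big(\lambda/(rA)\big)^{1/\beta},\qquad\rho=L/K.$$
Then $L=(\log f)^{1/\beta}/(\log\log f)^{O(1)}$, $L\le\log K$ and $\rho\le e^{-2\lambda}$. By Lemma 6(a), it suffices to find a local $(\rho,1/10)$-sample of $\mathcal F(G)$.

We first replace sets of large codegree by smaller edges, as in [5, 6, 12]. For $1\le|S|\le r$ put
$$\omega(S)=|N(S)|\,(\Delta\rho)^{r-|S|}.$$
Then $\omega(v)\le L^\beta$. For $|S|\le j\le r$, double counting gives
$$\sum_{R\supseteq S,\ |R|=j}\rho^{j-|S|}\,\omega(R)\le\omega(S).\tag{9}$$
Call $S$ *heavy* if $2\le|S|\le r$ and $\omega(S)\ge\gamma^{r-|S|}$. Let $\mathcal H$ consist of the minimal heavy sets. Every edge of $\mathcal F(G)$ is heavy, so a sample of $\mathcal H$ is a sample of $\mathcal F(G)$. Also $\Delta(\mathcal H)\le r\Delta^r$. It therefore suffices to check Lemma 5 for $\mathcal H$ with $\ell=\delta=1$.

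**Conditions (i) and (ii).** By (9), the edges of size $j$ contribute at most $\gamma^{j-r}\omega(S)$ to $w(S)$. Hence
$$w(S)\le A\,\omega(S).\tag{10}$$
In particular $r\,w(v)\le rAL^\beta=\lambda$, which gives (i).

A non-edge $S$ with $|S|\ge2$ and $w(S)>0$ is a proper subset of a minimal heavy set. So it is not heavy, and only sizes $j>|S|$ contribute. This gives $w(S)\le r\gamma=\eta$, which is (ii).

**Condition (iii).** Suppose it fails at $v$. Choose a set $Z$ of $\lceil e^{-2\lambda}/\rho\rceil\le K/2$ twins of $v$, and put $\Sigma=\sum_{u,u'\in Z}\Psi(u,u')$. Since $\Psi$ is a Gram matrix, Cauchy–Schwarz gives $(|Z|e^{-\lambda})^2\le\Psi(v,v)\,\Sigma$. The bounds (4) use only (i) and (ii), so
$$\rho^2\Sigma\ge e^{-6\lambda}/(2^r\lambda).\tag{11}$$

On the other hand,
$$\rho^2\Sigma=\sum_{S\ne\emptyset}\rho^{|S|}\Big(\rho\sum_{u\in Z\setminus S}w(S+u)\Big)^2.$$
Only proper subsets $S$ of edges contribute, and these have $\omega(S)\le\lambda$. Put $z_y=d_Z(y)/\Delta$. For such a set of size $j$, (10) and Cauchy–Schwarz give
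$$\Big(\rho\sum_{u\in Z\setminus S}w(S+u)\Big)^2\le\Big(A(\Delta\rho)^{r-j}\sum_{y\in N(S)}z_y\Big)^2\le A^2\lambda(\Delta\rho)^{r-j}\sum_{y\in N(S)}z_y^2.$$
Each $y$ lies in $N(S)$ for at most $\Delta^j$ sets of size $j$, and $(\Delta\rho)^r=L^r/K$. Therefore
$$\rho^2\Sigma\le\frac{rA^2\lambda L^r}{K}\sum_yz_y^2.\tag{12}$$

Let $Y$ consist of the $\lfloor K/2\rfloor$ vertices with the largest $z_y$, or all vertices if there are fewer. Since $|Y\cup Z|\le K$, the sparsity hypothesis gives $\sum_{y\in Y}z_y\le2K/f$. Hence $z_y\le5/f$ outside $Y$. As $z_y\le1$ and $\sum_yz_y\le|Z|\le K/2$, we get $\sum_yz_y^2\le5K/f$.

Now (12) gives $\rho^2\Sigma\le\lambda^{O(1)}e^{-8\lambda}$, contradicting (11) for large $f$. ∎

## 6. Proof of Theorem 3

Like the construction in [5], ours uses linearity over $\mathbb F_2$. We combine it with Bukh's random polynomial method [2] and with a triangle-free graph of large chromatic number, which forces common neighbours to exist.

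We need one consequence of the Lang–Weil bound (see [2] and [3, Lemma 2.7]).

> For all $r,d$ there is $C_0$ such that, for all sufficiently large prime powers $q$, any $r$ polynomials of degree at most $d$ in $r$ variables over $\mathbb F_q$ have either at most $C_0$ or at least $q/2$ common zeros in $\mathbb F_q^r$.

Put $h=r^2+r+1$, and take an integer $C_0$ as above for $d=2^h$. Fix a triangle-free graph $B$ with $\chi(B)>C_0$. Let $q$ be a large power of $2$.

Choose independent uniformly random polynomials of degree less than $h$ in $r$ variables over $\mathbb F_q$: one polynomial $a_{ij}$ for each $1\le i\le r$ and $0\le j<h$, and one polynomial $g_u$ for each $u\in V(B)$. Regard $W=\mathbb F_q^r\times\mathbb F_2^{V(B)}$ as a vector space over $\mathbb F_2$. For $x\in\mathbb F_q^r$ and $w=(y,z)\in W$, define
$$A_x(y)=\sum_{i,j}a_{ij}(x)\,y_i^{2^j},\qquad\Phi(x,w)=A_x(y)+\sum_uz_u\,g_u(x).$$
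For each $x$, the map $\Phi(x,\cdot)$ is $\mathbb F_2$-linear.

**Independence.** *Take at most $h$ distinct points $x$ and at most $h$ linearly independent vectors $w\in W$. Then the values $\Phi(x,w)$, over all these pairs, are independent and uniform.*

By interpolation, the coefficient vectors $((a_{ij}(x)),(g_u(x)))$ at the chosen points are independent and uniform. So it suffices to show that the vectors $\nu(w)=((y_i^{2^j})_{i,j},z)$ are linearly independent over $\mathbb F_q$.

Since $\nu$ is $\mathbb F_2$-linear, we may change basis so that some of the vectors $w$ have independent $z$-parts and the rest have $z=0$. Independent binary vectors remain independent over $\mathbb F_q$, so only the second group needs attention.

For $q\ge2^h$, a union bound gives an $\mathbb F_q$-linear form $\sigma$ that is injective on the $\mathbb F_2$-span of their $y$-parts. The rows $(\sigma(y)^{2^j})_{j<h}$ are then independent over $\mathbb F_q$, by the Moore determinant. They are the images of the $\nu(w)$ under a single $\mathbb F_q$-linear map. This proves the statement.

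**Four properties.** With probability $1-o(1)$, the following all hold.

1. For any $r$ distinct points $x$, the maps $A_x$ have at most $C_0$ common zeros.
2. For any $r$ independent vectors $w$, the polynomials $\Phi(\cdot,w)$ have at most $C_0$ common zeros.
3. For any $r+1$ independent vectors $w$, these polynomials have fewer than $h$ common zeros.
4. None of the polynomials $A_x$, and none of the $\Phi(\cdot,w)$ with $w\ne0$, is zero.

For property 1, fix the $r$ points. The expected number of $\mathbb F_2$-independent ordered $h$-tuples of common zeros is at most $q^{rh}q^{-rh}=1$. If there are more than $C_0$ common zeros, then there are at least $q/2$, and hence at least $(q/4)^h$ such tuples. The total failure probability is at most $q^{r^2}(4/q)^h=o(1)$.

Property 2 follows in the same way, counting $h$-tuples of distinct points $x$ for each of the $O(q^{r^2})$ choices of vectors. The expected number of violations of property 3 is $O(q^{r(r+1)+rh-(r+1)h})=O(1/q)$. For property 4, each of the $O(q^r)$ polynomials is zero with probability at most $q^{-h}$. Fix an outcome with all four properties.

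**The graph.** Let $\mathbf e_u$ denote the standard basis vectors of $\mathbb F_2^{V(B)}$. Take parts
$$X=\mathbb F_q^r,\qquad Y=\{(y,\mathbf e_u+\mathbf e_{u'}):y\in\mathbb F_q^r,\ uu'\in E(B)\},$$
and join $x$ to $w$ when $\Phi(x,w)=0$. By property 4 and the Schwartz–Zippel lemma, the maximum degree is $O(q^\beta)$.

Let $x_1,\dots,x_r\in X$ be distinct. The additive map $(A_{x_1},\dots,A_{x_r}):\mathbb F_q^r\to\mathbb F_q^r$ has kernel of size at most $C_0$, so its image has at most $C_0$ cosets. Colour $u\in V(B)$ by the coset of $(g_u(x_1),\dots,g_u(x_r))$.

Since $\chi(B)>C_0$, some edge $uu'$ is monochromatic. Hence some $y$ satisfies $A_{x_i}(y)=g_u(x_i)+g_{u'}(x_i)$ for all $i$. So any $r$ vertices of $X$ have a common neighbour, and every $\beta$-frugal colouring uses at least $q^r/\beta$ colours.

**Bicliques.** Put $t=C_0|E(B)|+1$. By property 1, any $r$ vertices of $X$ have fewer than $t$ common neighbours. Note that $r\le2^{\beta-1}+1$.

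Since $B$ is triangle-free, the sum of two elements of $Y$ never lies in $Y$. Thus $Y$ contains at most half of any subspace of $W$: the intersection is disjoint from its translate by any one of its elements.

It follows that any $2^{\beta-1}+1$ vertices of $Y$ include $r$ independent vectors. By property 2, they have fewer than $t$ common neighbours. So the graph is $K_{2^{\beta-1}+1,t}$-free.

Likewise, any $2^\beta+1$ vertices of $Y$ include $r+1$ independent vectors. By property 3, the graph is $K_{s,s}$-free for $s=\max\{2^\beta+1,h\}$, which is the value in the theorem.

Given a large $\Delta$, choose a power of two $q=\Theta(\Delta^{1/\beta})$ for which the maximum degree is at most $\Delta$. Then $\chi_\beta=\Omega(\Delta^{1+1/\beta})$. The matching upper bound is [10]. ∎
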